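\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm, times}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Cov{\mathrm{Cov}}
\def\GIG{\mathrm{GIG}}
\def\MGIG{\mathrm{MGIG}}
\def\tr{\mathrm{tr}}
\def\eqd{\stackrel{d}{=}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the characterization of GIG laws\\ by the extended Matsumoto-Yor property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha,\beta\ge 0$ be distinct and let $A$ and $B$ be independent, positive and non-degenerate. Then
$$
S=\tfrac1B\,\tfrac{\beta A+B}{\alpha A+B}\quad\mbox{and}\quad T=\tfrac1A\,\tfrac{\beta A+B}{\alpha A+B}
$$
are independent exactly when $A$ and $B$ follow generalized inverse Gaussian (GIG) laws with matching parameters. This theorem is due to Letac and Weso\l owski, and it settled a conjecture of Croydon and Sasada.

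We give an elementary proof, with no assumption on densities or moments. After an exponential change of measure, two linear relations between moments show that $(S,T)$ is distributed as a multiple of $(A,B)$. Differentiating this equality in law once gives the first order equation of the GIG density. The argument includes the classical Matsumoto-Yor case $\alpha\beta=0$.

We also give a short proof of the direct independence property for GIG matrices.
\end{abstract}

\section{Detailed balance for the discrete KdV map}

In the terminology of Croydon and Sasada (2020), four probability measures $\mu,\nu,\widetilde\mu,\widetilde\nu$ solve the detailed balance equation for a map $F$ when $F$ sends $\mu\otimes\nu$ to $\widetilde\mu\otimes\widetilde\nu$. To solve this equation is to find all independent $X$ and $Y$ for which the two components of $F(X,Y)$ are again independent. A well known example is $F(x,y)=\big(\frac1{x+y},\frac1x-\frac1{x+y}\big)$ on $(0,\infty)^2$. Matsumoto and Yor (2001) found solutions made of GIG and gamma laws, a fact now called the MY property, and Letac and Weso\l owski (2000) determined all the solutions.

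This note concerns the map
\begin{equation}\label{fdk}
F_{dK}^{(\alpha,\beta)}(x,y)=\left(y\,\tfrac{1+\beta xy}{1+\alpha xy},\;x\,\tfrac{1+\alpha xy}{1+\beta xy}\right),\qquad \alpha,\beta\ge0,\quad\alpha\ne\beta,
\end{equation}
which is the local rule of the modified discrete Korteweg - de Vries model. Croydon and Sasada (2020) exhibited GIG solutions for it and conjectured that there are no other non-degenerate ones. Bao and Noack (2021) confirmed this for laws with positive, twice differentiable densities. Gyotoku (2026) treated positive continuous densities by means of web geometry. The statement for arbitrary laws is the main theorem of Letac and Weso\l owski (2024), and theirs is the only proof of it that we have found.

That proof studies the transform $(s,\sigma,\theta)\mapsto\E\,B^se^{\sigma B+\beta\theta/B}$ and its analogues for $A,S,T$. It obtains two alternatives, separates them by analytic continuation in three variables, and excludes one of them by a Gaussian convolution argument. It then deals with an exceptional set of exponents $s$, solves a partial differential equation, and identifies the transform through the Bessel equation.

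We start from the same three algebraic identities, but work with the laws instead of their transforms. The identities provide a family of equivalent probabilities $\P_\theta$, $\theta>0$, which keep both independence assumptions. The proof then has two steps.
\begin{enumerate}
\item Under $\P_\theta$ we have $(S,T)\eqd(kA,kB)$ for a constant $k=k(\theta)$. This follows by dividing one moment relation by another.
\item The derivative of this equality with respect to $\theta$ is the integration by parts formula of a GIG law.
\end{enumerate}
Besides calculus, we use only that a law with an exponential moment is determined by its moments, and that a measure on an interval with zero derivative is a multiple of Lebesgue measure.

The theorem is stated in Section 2, and Section 3 explains what it says when $\alpha\beta=0$. Section 4 contains the proof. Section 5, which can be read separately, proves the direct property for matrices. Section 6 records the origin of the ideas used.

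\section{GIG distributions and the statement of the characterization}

For real $\lambda,a,b$ we write $Z\sim\GIG(\lambda,a,b)$ when $Z$ has a density on $(0,\infty)$ proportional to
$$
w(x)=x^{\lambda-1}e^{-ax-b/x}.
$$
The notation includes the assertion that $w$ is integrable. This holds when $a,b>0$, and in the two boundary cases described in Section 3. If $Z\sim\GIG(\lambda,a,b)$ and $k>0$, then $1/Z\sim\GIG(-\lambda,b,a)$ and $Z/k\sim\GIG(\lambda,ka,b/k)$.

A test function is a smooth function with compact support in $(0,\infty)$. We shall recognize GIG laws by the following standard criterion of Stein type, see Koudou and Ley (2014).

\begin{proposition}\label{stein}
Let $Z$ be a positive random variable and let $\lambda,a,b\in\R$. If
$$
\E\left[Z\phi'(Z)+\left(\lambda-aZ+\tfrac bZ\right)\phi(Z)\right]=0
$$
for every test function $\phi$, then $Z\sim\GIG(\lambda,a,b)$.
\end{proposition}

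\begin{proof}
The expression in brackets equals $\chi'(Z)/w(Z)$, where $\chi(x)=xw(x)\phi(x)$, and $\chi$ runs through all test functions when $\phi$ does. So the locally finite measure $\P(Z\in dx)/w(x)$ has zero derivative on $(0,\infty)$. It is therefore a multiple of Lebesgue measure.
\end{proof}

For $\alpha,\beta>0$, the next two statements are the two forms of the theorem of Letac and Weso\l owski (2024).

\begin{theorem}\label{ThXY}
Let $\alpha,\beta\ge0$ be distinct, let $X$ and $Y$ be independent, non-negative and non-Dirac, and put $(U,V)=F_{dK}^{(\alpha,\beta)}(X,Y)$. Then $U$ and $V$ are independent if and only if, for some $\lambda\in\R$ and $c_1,c_2>0$,
$$
X\sim\GIG(-\lambda,\alpha c_1,c_2)\quad\mbox{and}\quad Y\sim\GIG(-\lambda,\beta c_2,c_1).
$$
In that case $U\sim\GIG(-\lambda,\alpha c_2,c_1)$ and $V\sim\GIG(-\lambda,\beta c_1,c_2)$.
\end{theorem}

\begin{theorem}\label{ThAB}
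Let $\alpha,\beta\ge0$ be distinct, let $A$ and $B$ be independent, positive and non-Dirac, and put
$$
S=\tfrac1B\,\tfrac{\beta A+B}{\alpha A+B},\qquad T=\tfrac1A\,\tfrac{\beta A+B}{\alpha A+B}.
$$
Then $S$ and $T$ are independent if and only if, for some $\lambda\in\R$ and $c_1,c_2>0$,
\begin{equation}\label{AB}
A\sim\GIG(-\lambda,\alpha c_1,c_2)\quad\mbox{and}\quad B\sim\GIG(\lambda,c_1,\beta c_2).
\end{equation}
In that case
\begin{equation}\label{ST}
S\sim\GIG(-\lambda,\alpha c_2,c_1)\quad\mbox{and}\quad T\sim\GIG(\lambda,c_2,\beta c_1).
\end{equation}
\end{theorem}

For positive $X$ and $Y$, the substitution $(A,B)=(X,1/Y)$ gives $(S,T)=(U,1/V)$ and turns each theorem into the other. It remains to see that $X$ and $Y$ have no atom at $0$ when $U$ and $V$ are independent. Suppose that the event $\{X=0\}=\{V=0\}$ has positive probability. It is independent of $Y$, it is independent of $U$, and $U=Y$ on it. Hence $U\eqd Y$. Since $U-Y=(\beta-\alpha)XY^2/(1+\alpha XY)$ does not change sign, the equality $\E e^{-U}=\E e^{-Y}$ forces $XY=0$ almost surely. This contradicts $\P(X>0)\P(Y>0)>0$. The argument for $Y$ is symmetric.

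\section{The boundary cases $\alpha\beta=0$ and the classical MY property}

The function $w$ is also integrable when $a>0$, $b=0$, $\lambda>0$, which gives a gamma law, and when $a=0$, $b>0$, $\lambda<0$, which gives an inverse gamma law. Thus \eqref{AB} entails $\lambda>0$ when $\alpha\beta=0$. For $(\alpha,\beta)=(1,0)$ we have
$$
S=\tfrac1{A+B},\qquad T=\tfrac1A-\tfrac1{A+B},
$$
and $B$ and $T$ are gamma distributed. Theorem \ref{ThAB} is then the MY property together with its converse, Theorem 4.1 of Letac and Weso\l owski (2000). The proof below never divides by $\alpha$ or $\beta$, so these cases need no separate treatment.

\section{Proof of Theorem \ref{ThAB}}

In Sections 4.1 to 4.4 we assume that $S$ and $T$ are independent.

\subsection{Three identities and a change of measure}

The definition of $S$ and $T$ gives
\begin{equation}\label{id}
\frac BA=\frac TS,\qquad G:=\alpha A+B=\frac1S+\frac\beta T,\qquad H:=\frac1A+\frac\beta B=\alpha S+T.
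\end{equation}
For $\theta>0$ define the probability
$$
d\P_\theta=\frac{e^{-G-\theta H}}{\E\,e^{-G-\theta H}}\,d\P,
$$
and write $\E_\theta$ and $\Cov_\theta$ for its expectation and covariance. By \eqref{id} the weight factorizes in two ways:
\begin{equation}\label{weight}
e^{-G-\theta H}=e^{-\alpha A-\theta/A}\cdot e^{-B-\beta\theta/B}=e^{-\alpha\theta S-1/S}\cdot e^{-\theta T-\beta/T}.
\end{equation}
Hence, under $\P_\theta$, the variables $A$ and $B$ are independent, and so are $S$ and $T$. Up to normalization, each of the four laws is multiplied by the corresponding factor in \eqref{weight}.

Under $\P_\theta$ the variable $G+H$ has an exponential moment, and it dominates $1/A$, $B$, $1/S$ and $T$. So the laws of these four variables have finite moments and are determined by them.

\subsection{The pair $(S,T)$ is distributed as a multiple of $(A,B)$}

\begin{proposition}\label{dil}
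For every $\theta>0$ there is $k=k(\theta)>0$ such that, under $\P_\theta$,
$$
S\eqd kA\quad\mbox{and}\quad T\eqd kB.
$$
\end{proposition}

\begin{proof}
For integers $n\ge0$ put
$$
x_n=\E_\theta A^{-n},\qquad y_n=\E_\theta B^n,\qquad u_n=\E_\theta S^{-n},\qquad v_n=\E_\theta T^n.
$$
The first identity in \eqref{id} gives $x_ny_n=u_nv_n$. So there are numbers $k_n>0$, with $k_0=1$, such that
\begin{equation}\label{kn}
x_n=k_nu_n,\qquad v_n=k_ny_n.
\end{equation}
Let $n\ge1$. Multiply the other two identities by $(B/A)^n=(T/S)^n$ and take expectations:
\begin{align*}
\alpha x_{n-1}y_n+x_ny_{n+1}&=u_{n+1}v_n+\beta u_nv_{n-1},\\
x_{n+1}y_n+\beta x_ny_{n-1}&=\alpha u_{n-1}v_n+u_nv_{n+1}.
\end{align*}
After substituting \eqref{kn}, these become
\begin{align}
k_n\,(u_ny_{n+1}-u_{n+1}y_n)&=k_{n-1}\,(\beta u_ny_{n-1}-\alpha u_{n-1}y_n),\label{one}\\
k_{n+1}\,(u_ny_{n+1}-u_{n+1}y_n)&=k_n\,(\beta u_ny_{n-1}-\alpha u_{n-1}y_n).\label{two}
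\end{align}
The left side of \eqref{one} is
$$
x_ny_{n+1}-u_{n+1}v_n=\E_\theta\left[\left(\tfrac BA\right)^n\left(B-\tfrac1S\right)\right]
=(\beta-\alpha)\,\E_\theta\left[\left(\tfrac BA\right)^n\tfrac{AB}{\beta A+B}\right]\ne0.
$$
We may therefore divide \eqref{two} by \eqref{one}, and we get $k_{n+1}/k_n=k_n/k_{n-1}$. Thus $k_n=k^n$ with $k=k_1$. Now \eqref{kn} says that $1/A$ has the same moments as $k/S$, and that $T$ has the same moments as $kB$. These moments determine the laws.
\end{proof}

\subsection{Differentiating with respect to $\theta$}

The function $k(\theta)=\E[Te^{-G-\theta H}]/\E[Be^{-G-\theta H}]$ is smooth on $(0,\infty)$, being a quotient of two finite and positive Laplace transforms. Put $\kappa=-k'/k$. For a test function $\phi$, Proposition \ref{dil} gives
$$
\E_\theta\,\phi(T)=\E_\theta\,\phi(k(\theta)B),\qquad\theta>0.
$$
Differentiate both sides. This can be done under the expectation, since $\phi(x)$, $x\phi'(x)$ and $He^{-\theta H}$ are bounded, the last one locally uniformly in $\theta$. We obtain
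$$
\Cov_\theta(\phi(T),H)=\kappa\,\E_\theta[kB\phi'(kB)]+\Cov_\theta(\phi(kB),H).
$$
On the left write $H=\alpha S+T$, and on the right write $H=1/A+\beta/B$. By independence, the terms $\alpha S$ and $1/A$ contribute nothing. The right side then depends only on the law of $kB$, so we may replace $kB$ by $T$:
\begin{equation}\label{covT}
\kappa\,\E_\theta[T\phi'(T)]=\Cov_\theta\left(\phi(T),\,T-\tfrac{\beta k}T\right).
\end{equation}
The same computation, starting from $\E_\theta\,\phi(S)=\E_\theta\,\phi(k(\theta)A)$, gives
\begin{equation}\label{covS}
\kappa\,\E_\theta[S\phi'(S)]=\Cov_\theta\left(\phi(S),\,\alpha S-\tfrac kS\right).
\end{equation}
The second arguments of these two covariances have opposite means. Indeed, by Proposition \ref{dil} and the last identity in \eqref{id},
\begin{equation}\label{mean}
m:=\E_\theta\left(T-\tfrac{\beta k}T\right)=\E_\theta\left(T-\tfrac\beta B\right)=\E_\theta\left(\tfrac1A-\alpha S\right)=-\E_\theta\left(\alpha S-\tfrac kS\right).
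\end{equation}

\subsection{Identification of the four laws}

Fix $\theta=1$. If $\kappa=0$, then \eqref{covT}, which holds for all $\phi$, shows that $T-\beta k/T=m$ almost surely. As $t\mapsto t-\beta k/t$ is strictly increasing, $T$ is then Dirac. So is $B$, under $\P_1$ and hence under $\P$, contrary to the assumption.

Thus $\kappa\ne0$, and we put $c=1/\kappa$ and $\lambda=cm$. In view of \eqref{mean}, equations \eqref{covT} and \eqref{covS} read
\begin{align*}
\E_1\left[T\phi'(T)+\left(\lambda-cT+\tfrac{\beta ck}T\right)\phi(T)\right]&=0,\\
\E_1\left[S\phi'(S)+\left(-\lambda-\alpha cS+\tfrac{ck}S\right)\phi(S)\right]&=0.
\end{align*}
By Propositions \ref{stein} and \ref{dil}, under $\P_1$,
\begin{align*}
S&\sim\GIG(-\lambda,\alpha c,ck), & T&\sim\GIG(\lambda,c,\beta ck),\\
A&\sim\GIG(-\lambda,\alpha ck,c), & B&\sim\GIG(\lambda,ck,\beta c).
\end{align*}
To return to $\P$, divide each density by its factor in \eqref{weight}. This gives \eqref{AB} and \eqref{ST} with $c_1=ck-1$ and $c_2=c-1$.

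Finally, suppose that $c_1\le0$. On $(1,\infty)$ the densities of $A$ and $B$ would be bounded below by positive multiples of $x^{-\lambda-1}$ and $x^{\lambda-1}$, and these two functions are never both integrable there. So $c_1>0$. The same argument applied to $S$ and $T$ gives $c_2>0$. This proves the characterization.

\subsection{The direct implication}

Let $(a,b)\mapsto(s,t)$ be the map defining $(S,T)$. It keeps the ratio $\rho=b/a=t/s$, and for fixed $\rho$ it acts by $a\mapsto s=\frac{\beta+\rho}{\rho(\alpha+\rho)}\,\frac1a$. It therefore preserves the measure $\frac{da}a\frac{d\rho}\rho=\frac{da\,db}{ab}$. Under \eqref{AB}, the density of $(A,B)$ with respect to this measure is proportional to
$$
\left(\tfrac ba\right)^\lambda e^{-c_1(\alpha a+b)-c_2(1/a+\beta/b)}=\left(\tfrac ts\right)^\lambda e^{-c_1(1/s+\beta/t)-c_2(\alpha s+t)},
$$
where we used \eqref{id}. So $S$ and $T$ are independent, with the laws \eqref{ST}. \hfill$\square$

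\section{The direct property for GIG matrices}

Let $\Omega_+$ be the cone of real positive definite matrices of order $r$, with the measure $\omega(dx)=(\det x)^{-(r+1)/2}dx$. For $\lambda\in\R$ and $a,b\in\Omega_+$, the law $\MGIG(\lambda,a,b)$ has a density with respect to $\omega$ proportional to $(\det x)^\lambda e^{-\tr(ax+bx^{-1})/2}$. For $\alpha,\beta>0$ and $x,y\in\Omega_+$, the matrix version of \eqref{fdk} is
$$
F(x,y)=\left(y(I+\alpha xy)^{-1}(I+\beta xy),\;x(I+\beta yx)^{-1}(I+\alpha yx)\right).
$$
Letac and Weso\l owski (2024) obtained the following result by computing the Jacobian of $F$. The invariance argument of Section 4.5 avoids that computation.

\begin{theorem}
If $(X,Y)\sim\MGIG(\lambda,\alpha a,b)\otimes\MGIG(\lambda,\beta b,a)$, then
$$
F(X,Y)\sim\MGIG(\lambda,\alpha b,a)\otimes\MGIG(\lambda,\beta a,b).
$$
\end{theorem}

\begin{proof}
We use two standard facts, and write $h^*$ for the transpose of $h$ and $h^{-*}$ for $(h^*)^{-1}$. First, the Haar measure $\eta$ of $GL_r(\R)$ is invariant under left and right multiplication and under $h\mapsto h^{-*}$. Second, $\omega$ is, up to a factor, the only Radon measure on $\Omega_+$ invariant under all maps $x\mapsto hxh^*$. Hence, for a suitable normalization of $\eta$, the map $h\mapsto hh^*$ sends $\eta$ to $\omega$. It follows that
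$$
\Phi(h,z)=(hh^*,\;h^{-*}zh^{-1}),
$$
which maps $GL_r(\R)\times\Omega_+$ onto $\Omega_+^2$, sends $\eta\otimes\omega$ to $\omega\otimes\omega$.

Let $(x,y)=\Phi(h,z)$ and $(u,v)=F(x,y)$. The matrix $g=(I+\alpha z)^{-1}(I+\beta z)$ is positive definite and commutes with $z$. Since $xy=hzh^{-1}$ and $yx=h^{-*}zh^*$, we have
\begin{equation}\label{uv}
u=h^{-*}zg\,h^{-1},\qquad v=hg^{-1}h^*.
\end{equation}
In other words, $(u,v)=\Phi\big(h^{-*}(zg)^{1/2},z\big)$. For fixed $z$, the map $h\mapsto h^{-*}(zg)^{1/2}$ preserves $\eta$. So $F$ maps $\Omega_+^2$ into itself and preserves $\omega\otimes\omega$.

From \eqref{uv} we also read $\det(xy)=\det z=\det(uv)$ and
\begin{align*}
\alpha x+y^{-1}&=h(\alpha I+z^{-1})h^*=u^{-1}+\beta v,\\
x^{-1}+\beta y&=h^{-*}(I+\beta z)h^{-1}=\alpha u+v^{-1}.
\end{align*}
The density of $(X,Y)$ with respect to $\omega\otimes\omega$ is therefore proportional to
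$$
\det(xy)^\lambda e^{-\tr[a(\alpha x+y^{-1})+b(x^{-1}+\beta y)]/2}
=\det(uv)^\lambda e^{-\tr[a(u^{-1}+\beta v)+b(\alpha u+v^{-1})]/2},
$$
and the right side is proportional to the announced product density.
\end{proof}

\section{Comments on the literature}

The identities \eqref{id}, and the idea of integrating $(B/A)^se^{\sigma G+\theta H}$, come from Letac and Weso\l owski (2024), who build on their paper of 2000. Our comparisons refer to their arXiv version of March 2022. The relation $k_{n+1}k_{n-1}=k_n^2$ is the case $s=n$ of their equality $\widetilde v_s=\widetilde y_s$. What is different here is its derivation from \eqref{one}, \eqref{two} and the sign of $B-1/S$, its interpretation as an equality in law up to scale, and the differentiation of that equality. These replace the rest of their argument.

Changing the measure so as to keep independence and gain moments is a known device. Piliszek and Weso\l owski (2018) used it to characterize the gamma and Kummer laws. For the Stein operator of Proposition \ref{stein}, see Koudou and Ley (2014) and Gaunt (2017).

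Sasada and Uozumi (2024) placed \eqref{fdk} in a hierarchy of Yang-Baxter maps that preserve independence. The characterizations attached to the other members are due to Koudou and Weso\l owski (2025) and to Ko\l odziejek, Letac, Piccioni and Weso\l owski (2025). Gyotoku (2026) handles the whole hierarchy through the regularity of Abelian relations and Bol's bound on the rank of a web. His argument is brief, but it takes the existence of positive continuous densities as a hypothesis. The converse of the matrix result of Section 5 was proved by Letac, Piccioni and Weso\l owski (2026) for positive, twice differentiable densities, with the scalar characterization as an ingredient.

\bigskip
\small
\noindent{\bf References}
\begin{enumerate}
\item {\sc Bao, K.B., Noack, C.}, Characterizations of the generalized inverse Gaussian, asymmetric Laplace, and shifted (truncated) exponential laws via independence properties. {\em arXiv} {\bf 2107.01394} (2021).

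\item {\sc Croydon, D.A., Sasada, M.}, Detailed balance and invariant measures for systems of locally-defined dynamics. {\em arXiv} {\bf 2007.06203} (2020).

\item {\sc Gaunt, R.E.}, A Stein characterisation of the generalized hyperbolic distribution. {\em ESAIM Probab. Stat.} {\bf 21} (2017), 303--316.

\item {\sc Gyotoku, Y.}, The independence-preserving property and planar web geometry. {\em arXiv} {\bf 2607.20646} (2026).

\item {\sc Ko\l odziejek, B., Letac, G., Piccioni, M., Weso\l owski, J.}, Probability laws associated to the independence preserving quadrirational Yang-Baxter maps -- the ultimate case. {\em arXiv} {\bf 2501.17007} (2025).

\item {\sc Koudou, A.E., Ley, C.}, Characterizations of GIG laws: a survey. {\em Probab. Surveys} {\bf 11} (2014), 161--176.

\item {\sc Koudou, A.E., Weso\l owski, J.}, Independence preserving property of Kummer laws. {\em Bernoulli} {\bf 31(1)} (2025), 295--311.

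\item {\sc Letac, G., Piccioni, M., Weso\l owski, J.}, GIG random matrices and a Yang-Baxter extension of the Matsumoto-Yor property. {\em arXiv} {\bf 2602.12713} (2026).

\item {\sc Letac, G., Weso\l owski, J.}, An independence property for the product of GIG and gamma laws. {\em Ann. Probab.} {\bf 28(3)} (2000), 1371--1383.

\item {\sc Letac, G., Weso\l owski, J.}, About an extension of the Matsumoto-Yor property. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 60} (2024); {\em arXiv} {\bf 2203.05404}.

\item {\sc Matsumoto, H., Yor, M.}, An analogue of Pitman's $2M-X$ theorem for exponential Wiener functionals. Part II: the role of the generalized inverse Gaussian laws. {\em Nagoya Math. J.} {\bf 162} (2001), 65--86.

\item {\sc Piliszek, A., Weso\l owski, J.}, Change of measure technique in characterizations of the gamma and Kummer distributions. {\em J. Math. Anal. Appl.} {\bf 458} (2018); {\em arXiv} {\bf 1702.02839}.

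\item {\sc Sasada, M., Uozumi, R.}, Yang-Baxter maps and independence preserving property. {\em Electron. J. Probab.} {\bf 29} (2024); {\em arXiv} {\bf 2212.00963}.
\end{enumerate}
\end{document}
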